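\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{maintheorem}{Theorem}
\newtheorem{mainprop}{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ql}{\overline{\mathbb Q}_l}
\newcommand{\OO}{\mathcal O}
\newcommand{\Forms}{\mathcal A}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\ses}{\mathrm{ss}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Local-global compatibility for $\U(3)$]
{A short proof of local-global compatibility for $\U(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By multiplying an automorphic form by an explicit function congruent to $1$
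modulo $l^m$, we give a short proof of Bella\"iche's theorem: the Galois
representations of Blasius and Rogawski for $\U(3)$ agree with the local
Langlands correspondence, up to semisimplification, at all finite places prime
to $l$. Like the original proof, ours is a reduction to the square-integrable
case, due to Harris and Taylor. It needs no level raising, theory of types,
eigenvarieties, integral Hecke algebras or pseudo-characters, and it applies
to every prime $l$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}

Throughout, $F$ is a totally real number field and $E$ is a totally imaginary
quadratic extension of $F$, with complex conjugation $c$ and absolute Galois
group $\Gamma_E$. We write $G$ for the unitary group over $F$ of the definite
hermitian form $\sum_{i=1}^3 x_i\,c(x_i)$. By Rogawski \cite{Ro}, an
automorphic representation $\pi$ of $G$ has a base change $\pi_E$ to
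$\GL_3(\A_E)$ (see~\ref{ss:rog}).

For a finite place $w$ of $E$, let $W_w\subset D_w\subset\Gamma_E$ be a Weil
group and a decomposition group at $w$. Given a prime $l$, we identify $\C$
with $\Ql$ by a field isomorphism. For $w\nmid l$ and $\tau$ an irreducible
smooth representation of $\GL_3(E_w)$, put
\[
 r_l(\tau)=\rec(\tau^\vee\otimes|\det|_w^{-1}),
\]
where $\rec$ is the local Langlands correspondence, normalized as in
\cite{HT}. We say that a continuous representation
$\rho:\Gamma_E\to\GL_3(\Ql)$ \emph{matches} an automorphic representation
$\Pi$ of $\GL_3(\A_E)$ \emph{at $w$} if
\[
 (\rho|_{W_w})^\ses\simeq r_l(\Pi_w)^\ses .
\]
Since $W_w$ is dense in $D_w$, this amounts to saying that $r_l(\Pi_w)^\ses$
extends continuously to $D_w$ and is isomorphic to $(\rho|_{D_w})^\ses$.

\begin{maintheorem}[Blasius--Rogawski {\cite[Theorem 1.9.1]{BR}}]\label{th:br}
Suppose that $\pi_E$ is cuspidal. There are a number field $L\subset\C$ and
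continuous representations $\rho_\mu:\Gamma_E\to\GL_3(L_\mu)$, indexed by the
finite places $\mu$ of $L$, each of which matches $\pi_E$ at all but finitely
many places.
\end{maintheorem}

Here $l$ is the residue characteristic of $\mu$, and the identification
$\C=\Ql$ is any one that induces $\mu$ on $L$. We prove that there are no
exceptional places outside $l$.

\begin{maintheorem}\label{th:main}
Let $\pi$ be an automorphic representation of $G$ with $\pi_E$ cuspidal, and
let $L$ and $(\rho_\mu)$ be as in Theorem~\ref{th:br}. Then
\[
 (\rho_\mu|_{D_w})^\ses\simeq r_l((\pi_E)_w)^\ses
\]
for every prime $l$, every place $\mu\mid l$ of $L$ and every finite place
$w\nmid l$ of $E$.
\end{maintheorem}

For $l$ in a set of density one, this is the main theorem of Bella\"iche
\cite[Th\'eor\`eme~2]{Be}. For all $l$ it is contained in later and more
general results, notably those of Shin \cite{Sh}. Our contribution is the
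proof.

\subsection{Method}

As in \cite{Be}, the starting point is the following theorem
(\cite[Theorems C and VII.1.9]{HT}; we state it as in \cite[\S1]{TY}).

\begin{maintheorem}[Harris--Taylor]\label{th:ht}
Let $\Pi$ be a cuspidal automorphic representation of $\GL_3(\A_E)$ such that
$\Pi^c\simeq\Pi^\vee$ and $\Pi_\infty$ has the infinitesimal character of an
algebraic representation. Assume that $\Pi$ is square-integrable at some finite
place. Then, for every $l$, some continuous representation
$\Gamma_E\to\GL_3(\Ql)$ matches $\Pi$ at all finite places $w\nmid l$.
\end{maintheorem}

The problem is to remove the square-integrable place. That place is allowed to
divide $l$, and above $l$ congruences with supercuspidal forms can be written
down by hand. In the next statement, automorphic forms are viewed as
vector-valued functions on $G(\A_f)$ (see~\ref{ss:forms}).

\begin{mainprop}\label{pr:cong}
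Let $u\mid l$ be a place of $F$ that splits in $E$, and let $f$ be an
automorphic form on $G$ fixed by a compact open subgroup $K^u$ of
$G(\A_f^u)$. For every large enough integer $m$ there is a function
\[
 h:G(F)\backslash G(\A_f)/K^u\longrightarrow 1+l^m\Z
\]
such that the product $hf$ is a finite sum of $K^u$-invariant automorphic
forms, each belonging to an automorphic representation that is supercuspidal
at $u$.
\end{mainprop}

Applying Hecke operators to $hf-f$ and evaluating at the identity, we find a
linear combination of traces of Harris--Taylor representations that is close to
$\tr\rho_\mu$ on $\Gamma_E$, and close to $\tr r_l((\pi_E)_w)$ at a given
element of $W_w$. This proves the theorem in the split case.

\begin{mainprop}\label{pr:split}
Let $\pi$ be an automorphic representation of $G$, and let
$\rho:\Gamma_E\to\GL_3(\Ql)$ be a continuous representation that matches
$\pi_E$ at all but finitely many places. Assume that some place $u\mid l$ of
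$F$ splits in $E$. Then $\rho$ matches $\pi_E$ at every finite place
$w\nmid l$ that is split over $F$.
\end{mainprop}

One quadratic base change then removes both splitting hypotheses. Besides
Theorems~\ref{th:br} and~\ref{th:ht}, we quote the base change theorems of
Rogawski and Arthur--Clozel, and Bernstein's description of the centre. They are
stated in Section~\ref{s:recall}. All of them are also inputs to \cite{Be}
(the last one for the Iwahori block), and we use no result proved in \cite{Be}.

Several ideas are borrowed. Reducing to Theorem~\ref{th:ht} by congruences is
Bella\"iche's strategy, modelled on Taylor \cite{Ta}. Congruences with forms
that are supercuspidal \emph{above $l$} are due to Scholze \cite[\S7]{Sc2} and
Emerton--Pa\v{s}k\=unas \cite{EP}. The closest work to ours is that of Fintzen
and Shin \cite{FS}, with its appendices by Pa\v{s}k\=unas and Beuzart-Plessis.
It extends these congruences to general groups, and uses them to remove the
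square-integrability hypothesis from the \emph{construction} of Galois
representations. The homomorphism $\lambda$ of Lemma~\ref{le:phi} is an
explicit variant of their omni-supercuspidal types. Its formula is classical
(cf.\ \cite{Ca}), and deducing cuspidality directly from an elliptic element
is the device of Beuzart-Plessis \cite{BP}, \cite[Appendix D]{FS}. The element
of the Bernstein centre in Lemma~\ref{le:centre} is that of Chenevier \cite{Ch}
and Scholze \cite[proof of Lemma 3.2]{Sc1}; Chenevier used it to carry
compatibility along eigenvarieties. Multiplying by a function congruent to $1$
imitates Deligne and Serre \cite{DS}.

What we add is the realization of the congruence as a product $hf$, and the
estimate~\eqref{eq:key}, which passes from this product directly to the traces.
One could instead combine the methods of \cite{FS} and \cite{Ch}, working with
integral spaces of forms, their Hecke algebras and pseudo-characters; the
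estimate makes all three unnecessary. Compared with \cite{Be}, we also dispense
with the level-raising theorem, Larsen's theorem on Galois images, the
irreducibility of $\rho_\mu$, types, the local packets of $\U(3)$ and
non-Galois base change, and we treat inertia and Frobenius together. The other
approaches require, beyond \cite{HT}, the bad reduction and stable trace formula
of further Shimura varieties \cite{Sh,SS}, eigenvarieties on top of these
\cite{Ch,CH}, or Igusa stacks and the Fargues--Scholze correspondence
\cite{DHKZ}. They go further than we do: like \cite{Be}, we say nothing about
the monodromy operator.

\section{Notation and recollections}\label{s:recall}

\subsection{Notation}

We write $|\cdot|$ for the $l$-adic absolute value on $\C=\Ql$, with
$|l|=l^{-1}$. The ring of finite ad\`eles of $F$ is $\A_f$, and a superscript
$u$ (resp.\ $l$) removes the place $u$ (resp.\ the places above $l$). If a
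place $v$ of $F$ splits in $E$, the choice of $w\mid v$ identifies $G(F_v)$
with $\GL_3(E_w)$. By $\Frob_w$ we mean any lift to $W_w$ of the geometric
Frobenius.

\subsection{Base change}

\subsubsection{Rogawski's base change}\label{ss:rog}
Call a cuspidal automorphic representation $\Pi$ of $\GL_3(\A_E)$
\emph{polarized} if $\Pi^c\simeq\Pi^\vee$ and its parameter at each infinite
place has the form
\[
 z\longmapsto\diag\bigl((z/\bar z)^{n_1},(z/\bar z)^{n_2},(z/\bar z)^{n_3}\bigr)
\]
with distinct integers $n_i$. Such a $\Pi$ satisfies the conditions in the first
sentence of Theorem~\ref{th:ht}. Its central character is trivial on norms from
$\A_E^\times$ and on $(F\otimes\R)^\times$, hence on $\A_F^\times$. We use the
following facts from \cite[\S13.3 and \S14.6]{Ro}.
\begin{itemize}
\item[(R1)] For every automorphic representation $\pi$ of $G$, the
representation $\pi_E$ is automorphic, and $(\pi_E)_w\simeq\pi_v$ whenever the
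finite place $v$ splits in $E$ and $w\mid v$.
\item[(R2)] The cuspidal representations of the form $\pi_E$ are exactly the
polarized ones.
\end{itemize}

\subsubsection{Quadratic base change}\label{ss:ac}
Let $E'/E$ be a quadratic extension with character $\eta$, and let $\Pi$ be a
cuspidal representation of $\GL_3(\A_E)$. The central characters of $\Pi$ and
$\Pi\otimes\eta$ differ by $\eta^3\ne1$, so $\Pi\not\simeq\Pi\otimes\eta$. By
\cite[Chapter 3, Theorems 4.2 and 5.1]{AC}, there is therefore a
\emph{cuspidal} representation $\Pi'$ of $\GL_3(\A_{E'})$ that is the local base
change of $\Pi$ at every place. In particular $\Pi'_{w'}\simeq\Pi_w$ if $w$
splits in $E'$ and $w'\mid w$, and at almost all places the parameter of $\Pi'$
is the restriction of that of $\Pi$.

\subsection{Local recollections}

Let $w\nmid l$ be a finite place of $E$. Let $\OO_w$ be the ring of integers of
$E_w$, $\varpi$ a uniformizer and $q$ the order of the residue field. Put
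$H=\GL_3(E_w)$. We write Hecke operators as elements of the group ring $\C[H]$.

\subsubsection{The unramified Hecke operator}\label{ss:unr}
Let $K=\GL_3(\OO_w)$, write $K\diag(\varpi^{-1},1,1)K=\coprod_j g_jK$, and put
$T_w=\sum_jg_j$. If $\tau$ is unramified with Satake parameters
$\alpha_1,\alpha_2,\alpha_3$, then $T_w$ acts on $\tau^K$ by
\[
 q(\alpha_1^{-1}+\alpha_2^{-1}+\alpha_3^{-1})=\tr r_l(\tau)(\Frob_w).
\]

\subsubsection{The Bernstein centre}
Let $t$ be a function on the irreducible smooth representations of $H$ that
depends only on the supercuspidal support $(M,\omega)$. Suppose that, for each
$(M,\omega)$, the function $\chi\mapsto t(M,\omega\otimes\chi)$ is regular on
the algebraic torus of unramified characters of $M$. Bernstein's theorem
\cite[Th\'eor\`eme 2.13]{Bn} provides an endomorphism $z$ of the identity
functor on smooth representations of $H$ that acts on each irreducible $\tau$
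by $t(\tau)$.

\begin{lemma}\label{le:centre}
Let $\sigma\in W_w$ and let $K\subset H$ be a compact open subgroup. There is
an element $Z\in\C[H]$ that acts on $\tau^K$ by $\tr r_l(\tau)(\sigma)$ for
every irreducible smooth representation $\tau$ of $H$.
\end{lemma}

\begin{proof}
If $\tau$ has supercuspidal support $\{\omega_1,\dots,\omega_s\}$, then by the
construction of $\rec$ from the supercuspidal case \cite[\S VII.2]{HT},
\[
 \tr r_l(\tau)(\sigma)
 =\sum_i\tr\rec(\omega_i^\vee\otimes|\det|_w^{-1})(\sigma).
\]
Say $\sigma\equiv\Frob_w^{\,d}$ modulo inertia. Twisting $\omega_i$ by an
unramified character $\chi_i\circ\det$ multiplies the $i$-th term by
$\chi_i(\varpi)^{-d}$. So Bernstein's theorem applies to
$t(\tau)=\tr r_l(\tau)(\sigma)$ and gives $z$. In the smooth representation
$\C[H/K]$, write $z[K]=\sum_ja_j[g_jK]$, and put $Z=\sum_ja_jg_j$. For
$\xi\in\tau^K$, the $H$-equivariant map $[gK]\mapsto g\xi$ commutes with $z$.
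Hence $Z\xi=z\xi=t(\tau)\xi$.
\end{proof}

\subsection{Automorphic forms}\label{ss:forms}

The group $G(F\otimes\R)$ is compact, so $G(F)$ is discrete and cocompact in
$G(\A_f)$. Fix an irreducible representation $V$ of $G(F\otimes\R)$. It extends
to an algebraic representation of $\Res_{F/\Q}G$ over $\C$. The space $\Forms$
of \emph{automorphic forms} of weight $V$ consists of the functions
$f:G(\A_f)\to V$ that are right invariant under an open subgroup and satisfy
$f(\gamma g)=\gamma f(g)$ for $\gamma\in G(F)$. Under right translation,
\begin{equation}\label{eq:dec}
 \Forms\simeq\bigoplus_{\pi:\ \pi_\infty\simeq V^\vee}\pi_f^{\oplus m(\pi)},
\end{equation}
where $\pi=\pi_\infty\otimes\pi_f$ runs over the automorphic representations of
$G$ and $m(\pi)$ is the multiplicity of $\pi$. (A form $f$ and a vector
$\xi\in V^\vee$ give the function $g\mapsto\langle g_\infty\xi,f(g_f)\rangle$
on $G(F)\backslash G(\A_F)$.)

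\begin{lemma}\label{le:bounded}
Every $f\in\Forms$ is $l$-adically bounded on $G(\A_f^l)$.
\end{lemma}

\begin{proof}
As $V$ is an algebraic representation over $\C=\Ql$, the action of $G(F)$ on $V$
extends to an $l$-adically continuous action of $G(F\otimes\Q_l)$. The function
$g\mapsto g_l^{-1}f(g)$ is continuous on the compact space
$G(F)\backslash G(\A_f)$, hence bounded. It equals $f$ on $G(\A_f^l)$.
\end{proof}

\section{Proof of Proposition~\ref{pr:cong}}

Identify $G(F_u)$ with $\GL_3(F_u)$, and let $\OO$ be the ring of integers of
$F_u$. Let $\mathcal N$ be the set of unipotent radicals of all proper parabolic
subgroups of $\GL_3(F_u)$. Take $m\ge2$ so large that
\[
 U=1+l^mM_3(\OO)
\]
fixes $f$. The logarithm is injective on $U$, so $U$ is torsion-free. The
integrals below are for Haar measures of mass $1$; they are finite averages.

\subsection{A cuspidal function congruent to $1$}

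\begin{lemma}\label{le:phi}
There is a locally constant function $\varphi:U\to1+l^m\Z$ such that
\[
 \int_{N\cap U}\varphi(kn)\,dn=0
 \qquad\text{for all $k\in U$ and $N\in\mathcal N$.}
\]
\end{lemma}

\begin{proof}
Choose $\beta\in M_3(\OO)$ whose characteristic polynomial is irreducible over
the residue field, and define
\[
 \lambda:U\longrightarrow\OO/l^m\OO,\qquad
 \lambda(1+l^mX)=\tr(\beta X)\bmod l^m .
\]
This is a homomorphism, because $(1+l^mX)(1+l^mY)=1+l^m(X+Y+l^mXY)$.

We claim that $\lambda$ maps $N\cap U$ onto $\OO/l^m\OO$ for every
$N\in\mathcal N$. Let $D$ be a nonzero proper subspace of $F_u^3$ in the flag
defining $N$. Choose an $\OO$-basis $e_1,e_2,e_3$ of $\OO^3$ whose first $d$
vectors span $D$, and write matrices in this basis. The reduction of $\beta$
has no nonzero proper stable subspace, so some entry $\beta_{ji}$ with
$i\le d<j$ is a unit. The matrix unit $e_{ij}$ kills $D$ and has image in $D$.
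Thus $1+l^ma\,e_{ij}$ lies in $N\cap U$ for all $a\in\OO$. Its image under
$\lambda$ is $a\beta_{ji}$, which proves the claim.

Let $Q$ be the order of $\OO/l^m\OO$, a multiple of $l^m$, and put
\[
 \varphi=1-Q\cdot\mathbf 1_{\ker\lambda}.
\]
By the claim, $\lambda$ vanishes on a proportion $1/Q$ of each coset
$k(N\cap U)$. So $\varphi$ has mean zero on each such coset.
\end{proof}

\subsection{End of the proof of Proposition~\ref{pr:cong}}

The group $U$ acts freely on the right on $G(F)\backslash G(\A_f)/K^u$. Indeed,
suppose that $gk=\gamma gk'$ with $k\in U$, $\gamma\in G(F)$ and $k'\in K^u$.
Then $\gamma$ lies in $G(F)\cap gUK^ug^{-1}$, which is discrete and compact,
hence finite. So $k=g_u^{-1}\gamma g_u$ has finite order, and $k=1$.

Choose one point $y$ in each $U$-orbit, and set $h(yk)=\varphi(k)$ for
$k\in U$. The function $h$ is left invariant under $G(F)$ and right invariant
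under the open subgroup $K^u\ker\lambda$. Hence $hf$ lies in $\Forms$ and is
fixed by $K^u$. Since $U$ fixes $f$, Lemma~\ref{le:phi} gives
\begin{equation}\label{eq:cusp}
 \int_{N\cap U}(hf)(gn)\,dn=f(g)\int_{N\cap U}h(gn)\,dn=0
\end{equation}
for all $g\in G(\A_f)$ and $N\in\mathcal N$.

Let $f_i\in(\pi_i)_f$ be the finitely many nonzero components of $hf$
in~\eqref{eq:dec}. The projections are $G(\A_f)$-equivariant, so each $f_i$ is
fixed by $K^u$ and, by~\eqref{eq:cusp}, is killed by averaging over $N\cap U$
for every $N\in\mathcal N$. As a representation of $\GL_3(F_u)$, the space
$(\pi_i)_f$ is a direct sum of copies of $\tau=(\pi_i)_u$. A nonzero component
of $f_i$ is thus a nonzero vector of $\tau$ whose image in every Jacquet module
$\tau_N$ vanishes. The vectors that vanish in every $\tau_N$ form a
subrepresentation, because $\mathcal N$ is stable under conjugation. As $\tau$
is irreducible, all the $\tau_N$ are zero, that is, $\tau$ is supercuspidal.
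\qed

\section{Proof of Proposition~\ref{pr:split}}

\subsection{Choice of a form and of a level}

Take $V=\pi_\infty^\vee$ and a nonzero form $f\in\pi_f\subset\Forms$. After
translating $f$, we can find a linear form $e$ on $V$ with $e(f(1))=1$. By
Lemma~\ref{le:bounded}, there is a constant $B$ such that $|e(f(g))|\le B$ for
all $g\in G(\A_f^l)$. Fix a compact open subgroup
$K^u=\prod_{v'\ne u}K_{v'}$ of $G(\A_f^u)$ that fixes $f$.

Let $w\nmid l$ lie over a split place $v$ of $F$, and let $\sigma\in W_w$. Let
$Z\in\C[G(F_v)]$ be given by Lemma~\ref{le:centre} for $\sigma$ and $K_v$, and
let $C\ge1$ bound the $l$-adic absolute values of its coefficients. All these
choices are made before $m$.

\subsection{The basic estimate}

For $m$ large, write $hf=\sum_if_i$ with $0\ne f_i\in(\pi_i)_f$ as in
Proposition~\ref{pr:cong}. By (R1), the automorphic representation $(\pi_i)_E$
has a supercuspidal component above $u$. It is therefore not a constituent of a
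representation induced from a proper parabolic subgroup, so it is cuspidal. By
(R2) and Theorem~\ref{th:ht}, some continuous representation $\rho_i$ of
$\Gamma_E$ matches $(\pi_i)_E$ at all finite places prime to $l$. Put
\[
 b_i=e(f_i(1)),\qquad \theta_m=\sum_ib_i\tr\rho_i .
\]
Then $\theta_m$ is a continuous class function on $\Gamma_E$. We shall need no
bound on the $b_i$.

Let $T=\sum_ja_jg_j\in\C[G(\A_f^l)]$ act on $f$ by a scalar $t$, and on each
$f_i$ by a scalar $t_i$. Evaluating $T(hf-f)$ at $1$ and applying $e$, we get
\[
 \sum_ib_it_i-t=\sum_ja_j\,\bigl(h(g_j)-1\bigr)\,e(f(g_j)).
\]
Since $h\equiv1\pmod{l^m}$, the ultrametric inequality gives
\begin{equation}\label{eq:key}
 \Bigl|\sum_ib_it_i-t\Bigr|\le B\,l^{-m}\max_j|a_j| .
\end{equation}

\subsection{End of the proof of Proposition~\ref{pr:split}}

Consider the finite places $x\nmid l$ of $E$ such that $x$ is split over $F$,
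the factor of $K^u$ below $x$ is $\GL_3(\OO_x)$, and $\rho$ matches $\pi_E$ at
$x$. By~\ref{ss:unr} and (R1), the operator $T_x$ acts on $f$ by
$\tr\rho(\Frob_x)$ and on $f_i$ by $\tr\rho_i(\Frob_x)$. Its coefficients are
all $1$, so~\eqref{eq:key} shows that
\begin{equation}\label{eq:global}
 |\theta_m(s)-\tr\rho(s)|\le B\,l^{-m}
\end{equation}
whenever $s$ is conjugate to some $\Frob_x$. These places $x$ have density one,
as they include almost all places of $E$ that are split over $F$. By
Chebotarev's theorem such elements $s$ are dense in $\Gamma_E$. By continuity,
\eqref{eq:global} holds for all $s\in\Gamma_E$, and in particular for
$s=\sigma$.

Next, $Z$ acts on $f$ by $\tr r_l((\pi_E)_w)(\sigma)$. It acts on $f_i$ by
$\tr\rho_i(\sigma)$, because $\rho_i$ matches $(\pi_i)_E$ at $w$.
So~\eqref{eq:key} also gives
\[
 |\theta_m(\sigma)-\tr r_l((\pi_E)_w)(\sigma)|\le BC\,l^{-m}.
\]
Combining this with~\eqref{eq:global}, we obtain
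\[
 |\tr\rho(\sigma)-\tr r_l((\pi_E)_w)(\sigma)|\le BC\,l^{-m}.
\]
Letting $m\to\infty$ shows that the two traces are equal. This holds for every
$\sigma\in W_w$, and a semisimple representation in characteristic zero is
determined by its trace. Hence $\rho$ matches $\pi_E$ at $w$. \qed

\section{Proof of the main theorem}

Fix $\mu\mid l$ and a finite place $w\nmid l$ of $E$. Let $v$ be the place of
$F$ below $w$, and let $u$ be any place of $F$ above $l$.

\subsection{Choice of a quadratic extension}

Write $E=F(\sqrt\delta)$. By weak approximation, there is a totally positive
$a\in F^\times$ such that $a\delta$ is a square in $F_u$ and in $F_v$, and $a$
is not a square at some third finite place. Then $F'=F(\sqrt a)$ is a totally
real quadratic extension of $F$, and $E'=EF'$ is a CM field, quadratic over both
$F'$ and $E$. We have
\[
 E'=F'(\sqrt{a\delta})=E(\sqrt{a\delta}).
\]
So all places above $u$ and $v$ split, both in $E'/F'$ and in $E'/E$.

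\subsection{Base change}

Let $\Pi'$ be the base change of $\pi_E$ to $E'$, which is cuspidal
by~\ref{ss:ac}. By (R2), $\pi_E$ is polarized, and we check that $\Pi'$ is too.
Its archimedean components are those of $\pi_E$. Its complex conjugate and its
contragredient agree at almost all places, so they are isomorphic by strong
multiplicity one. Thus (R2), applied to $E'/F'$, gives an automorphic
representation $\pi'$ of $G\times_FF'$ with $\pi'_{E'}=\Pi'$.

By Theorem~\ref{th:br} and~\ref{ss:ac}, the restriction
$\rho_\mu|_{\Gamma_{E'}}$ matches $\Pi'$ at almost all places. Let $w'$ be a
place of $E'$ above $w$. Proposition~\ref{pr:split}, applied to $E'/F'$ and
$\pi'$, shows that this restriction matches $\Pi'$ at $w'$. Since $w$ splits in
$E'$, we have $E'_{w'}=E_w$ and $\Pi'_{w'}\simeq(\pi_E)_w$. So $\rho_\mu$
matches $\pi_E$ at $w$, which is Theorem~\ref{th:main}. \qed

\end{document}
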